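\documentclass[reqno,10pt]{amsart}
\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Pp}{\mathbf{P}^{\perp}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Time-periodic solutions for soft potentials]
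{A short construction of time-periodic solutions to the Boltzmann equation with soft potentials in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Liu, Zhang and Zhao proved that the cutoff Boltzmann equation in $\R^3$, with any soft potential and a small time-periodic source, has a time-periodic solution. We give a short proof of their theorem, under weaker hypotheses and with constants independent of the period. The solution comes from one contraction on the whole time axis. The missing spectral gap is compensated by the rational integrating factor $(1+(t-\tau)\nu(v))^{-1}$, which passes through the collision operators like a polynomial weight. The same estimates give stability. The only kinetic estimate we quote is the classical coercivity of the linearized operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
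A dilute gas driven by a source $\mathcal S$ is described by
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=\mathcal Q(F,F)+\mathcal S,\qquad (x,v)\in\R^3\times\R^3 .
\end{equation}
The source has period $T>0$ in time, and we regard it as defined for all $t\in\R$. The collision operator is
\[
\mathcal Q(F,G)(v)=\int_{\R^3\times\mathbb S^2}|u-v|^\gamma\,\mathbf b(\cos\theta)\{F(u')G(v')-F(u)G(v)\}\dd\omega\dd u,
\]
where $\cos\theta=\omega\cdot(v-u)/|v-u|$ and
\[
v'=v-[(v-u)\cdot\omega]\omega,\qquad u'=u+[(v-u)\cdot\omega]\omega .
\]
We take a soft potential, $-3<\gamma<0$, and a nontrivial angular kernel with Grad's cutoff $0\le\mathbf b(\cos\theta)\le C|\cos\theta|$. The question is whether \eqref{BE} has a $T$-periodic solution near a global Maxwellian.

For hard potentials this question goes back to Ukai \cite{U06} and Ukai--Yang \cite{UY06}, who needed a zero-average condition on the source in three dimensions. Duan--Lei--Ni \cite{DLN} removed that condition by working in $\dot B^{1/2}_{2,\infty}\cap\dot H^N$, a space that Deguchi \cite{De24,De25} had used for compressible fluids. Periodic force fields were treated by Duan--Ukai--Yang--Zhao \cite{DUYZ} in dimensions at least five and by Duan--Ni \cite{DN} in dimension three. See \cite{DLNZ,DNY} for related kinetic models.

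For soft potentials the linearized operator has no spectral gap. This case was solved by Lei--Liu--Zhang--Zhao \cite{LLZZ}, and theirs is the only proof we know. It follows Serrin's scheme \cite{Se59}: solve the nonlinear Cauchy problem globally, prove that differences of solutions decay, and pass to the limit along the times $nT$. Its weighted estimates rest on a dyadic decomposition of velocity space, which has since been used in \cite{LWYZ}. Our purpose is to prove the theorem of \cite{LLZZ} without Serrin's scheme, the velocity decomposition, or the macroscopic moment equations.

\subsection{The perturbation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=\mu+\mu^{1/2}f$ and $S=\mu^{-1/2}\mathcal S$. Then \eqref{BE} becomes
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf+\cL f=\Gamma(f,f)+S,
\end{equation}
where $\cL f=-\Gamma(\mu^{1/2},f)-\Gamma(f,\mu^{1/2})$ and
\begin{equation}\label{Gamma}
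\Gamma(f,g)(v)=\int_{\R^3\times\mathbb S^2}|u-v|^\gamma\,\mathbf b(\cos\theta)\,\mu^{1/2}(u)\{f(u')g(v')-f(u)g(v)\}\dd\omega\dd u .
\end{equation}
Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$, and let $\Pp=\mathbf I-\bP$. We put
\[
\nu(v)=\jp v^\gamma\le 1,\qquad \jp v=(1+|v|^2)^{1/2},
\]
so that $\nu$ is comparable to the collision frequency. The operator $\cL$ is self-adjoint, and the conservation laws give $\cL\bP=\bP\cL=0$ and $\bP\Gamma(f,f)=0$. We use the classical coercivity estimate (Guo \cite{G03}; see also Mouhot \cite{Mo06}): there is $c_0>0$ such that
\begin{equation}\label{coer}
\langle\cL\phi,\phi\rangle\ge c_0\int_{\R^3}\nu\,|\Pp\phi|^2\dd v\qquad\text{for all }\phi\in L^2_v .
\end{equation}
All other estimates on $\cL$ and $\Gamma$ are proved below.

\subsection{Main results}
Fix an integer $N$ and write $\|\cdot\|$ for the norm of $L^2_{x,v}$. The solution is measured in the norm used in \cite{LLZZ},
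\[
\|f\|_{X_\ell}=\|f\|_{\widetilde L^2_v(\dot B^{1/2}_{2,\infty}\cap\dot B^{3/2}_{2,\infty})}+\|f\|_{L^2_v(\dot H^1\cap\dot H^N)}+\sum_{|\alpha|+|\beta|\le N}\|\jp v^{\ell+\gamma|\beta|}\partial_x^\alpha\partial_v^\beta\Pp f\|,
\]
and the source in
\[
\|S\|_Z=\sup_t\|S(t)\|_{\widetilde L^2_v(\dot B^{-3/2}_{2,\infty})}+\sum_{|\alpha|+|\beta|\le N}\sup_t\|\jp v^{\ell-(1+\frac\varepsilon2)\gamma+\gamma|\beta|}\partial_x^\alpha\partial_v^\beta S(t)\| .
\]

\begin{theorem}\label{thm1}
Let $-3<\gamma<0$, $N\ge4$, $\ell\ge-\gamma$ and $\varepsilon>0$. There are positive constants $\epsilon_0,\delta_0,C$, depending only on these parameters and on $\mathbf b$, with the following property. If $S$ is $T$-periodic and $\|S\|_Z\le\epsilon_0$, then \eqref{eq} has a $T$-periodic solution $f^{per}$ with
\[
\sup_t\|f^{per}(t)\|_{X_\ell}\le C\|S\|_Z\le\delta_0 .
\]
It is the only solution on $\R$, periodic or not, that satisfies $\sup_t\|f(t)\|_{X_\ell}\le\delta_0$.
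\end{theorem}

The same estimates show that this solution is stable.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, and after decreasing $\epsilon_0$, let $\|g(0)\|_{X_\ell}\le\epsilon_0$. Then \eqref{eq} has a unique solution $f^{per}+g$ on $[0,\infty)$ that is locally bounded in $X_\ell$ and has initial value $f^{per}(0)+g(0)$. It satisfies
\[
\sup_{t\ge0}\|g(t)\|_{X_\ell}\lesssim\|g(0)\|_{X_\ell}.
\]
Moreover, both for $a=\ell+\frac\gamma4$ and for $a=\ell$,
\begin{equation}\label{decay}
\|g(t)\|_{\widetilde L^2_v(\dot B^1_{2,\infty})}+\|g(t)\|_{L^2_v(\dot H^2\cap\dot H^N)}+\sum_{1\le|\alpha|\le N}\|\jp v^a\partial_x^\alpha\Pp g(t)\|\lesssim(1+t)^{-\frac14}\|g(0)\|_{X_{a-\gamma/4}} .
\end{equation}
\end{theorem}

\begin{remark}
We compare these statements with those of \cite{LLZZ}.
\begin{itemize}
\item[1)] Theorem \ref{thm1} contains \cite[Theorem 1.1]{LLZZ}. There $N\ge5$ and $\ell\ge N-\frac\gamma2>-\gamma$, and the norm of the source consists of the two terms of $\|S\|_Z$ and several more.
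\item[2)] In \eqref{decay} the data carry $|\gamma|/4$ more powers of $\jp v$ than the decaying microscopic norm. The same loss occurs in the decay estimate proved in \cite[Proposition 7.1]{LLZZ}, but it is missing from the statement of \cite[Theorem 1.2]{LLZZ}. Remark \ref{rem:sharp} shows that the weighted bound is false without a loss.
\item[3)] The equation for $g$ displayed in \cite{LLZZ} omits $\Gamma(g,g)$. We keep this term. The proof is the same without it.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof}
There are three ingredients.

\smallskip
\noindent$\bullet$ \textit{A rational integrating factor.}
The damping $\nu(v)$ suggests the integrating factor $e^{-s\nu(v)}$, where $s=t-\tau$. Its values at two comparable velocities are not comparable when $s$ is large, so the usual weighted collision estimates do not apply to it. This is why \cite{LLZZ} localizes the collision operators to velocity annuli and runs a second family of energy estimates there. We use instead
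\begin{equation}\label{mq}
m_s(v)=\frac1{1+s\nu(v)},\qquad q_s(v)=\nu(v)^{1/2}m_s(v).
\end{equation}
The factor $m_s$ varies in $v$ no faster than a fixed power of $\jp v$, uniformly in $s$. At the same time $\int_0^\infty q_s^2\dd s=1$ for every $v$. An energy estimate with weight $m_{t-\tau}$ therefore involves only time averages, and a source that is merely bounded in time does no harm. This is the main new point. To obtain weighted coercivity we flatten the weight and treat the conjugation as a small perturbation, as in the Combes--Thomas argument \cite{CT73}. The factor $\nu^{|\beta|}$ attached to velocity derivatives is Guo's \cite{G03}. Time-dependent velocity weights of another kind appear in \cite{DYZ13}.

\smallskip
\noindent$\bullet$ \textit{Macroscopic dissipation from one integration by parts.}
We compress the mixed term $\langle\nabla_xf,\nabla_vf\rangle$ of hypocoercivity \cite{MN06,V09} to a finite-dimensional space of velocity profiles. The result is a compensating function in the sense of Kawashima \cite{K90}, and no moment equations are needed to check its sign. As in \cite{LLZZ}, the weak damping at large velocities costs a small multiple of a weighted norm, which is then absorbed.

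\smallskip
\noindent$\bullet$ \textit{A contraction on the whole time axis.}
The two estimates above concern only the linear equation. With one bilinear estimate they give a unique small solution bounded on $\R$, and uniqueness forces it to be periodic. Fixed points on the whole axis were used by Ukai \cite{U06} and, in a critical space for the Navier--Stokes equations, by Yamazaki \cite{Y00}. The low-frequency exponent $\frac12$ is that of \cite{De24,De25,DLN,LLZZ}.

\subsection{Notation}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ are the inner product and norm of the complex space $L^2_v$, and $|\phi|_\nu=|\nu^{1/2}\phi|_2$. A hat denotes the Fourier transform in $x$. Constants in $\lesssim$ and $\sim$ never depend on times or frequencies.
\item The norm of $\widetilde L^2_v(\dot B^r_{2,\infty})$ is $\sup_{j\in\mathbb Z}2^{jr}\|\mathbf 1_{\{2^j\le|\xi|<2^{j+1}\}}\hat f\|$. By Plancherel's theorem it is equivalent to the norm defined with smooth cutoffs. As usual, elements of $X_\ell$ have no polynomial part, so that $\hat f$ is locally integrable.
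\item We treat all high frequencies as one block. Put $A_0=\{|\xi|\ge1\}$ and $A_j=\{2^j\le|\xi|<2^{j+1}\}$ for $j<0$. The block $f_j=\Delta_jf$ is defined by $\hat f_j=\mathbf 1_{A_j}\hat f$. Block indices $j,k,n$ are always $\le0$.
\item For a weight $p(v)>0$ let
\[
|\phi|_{\xi,p}^2=\sum_{|\beta|\le N}\jp\xi^{2(N-|\beta|)}|p\nu^{|\beta|}\partial_v^\beta\phi|_2^2,\qquad
\|f\|_p^2=\int_{\R^3}|\hat f(\xi)|_{\xi,p}^2\dd\xi\sim\sum_{|\alpha|+|\beta|\le N}\|p\nu^{|\beta|}\partial_x^\alpha\partial_v^\beta f\|^2 .
\]
The corresponding Hilbert space is $\cH_p$. We also write $\|f\|_*=\|\jp\xi^N\hat f\|$.
\item The letter $w$ always denotes $\jp v^a$ with $a\ge-\gamma/2$. Thus $w\ge\nu^{-1/2}\ge1$.
\item For $f$ defined on a time interval $I$, and $t\in I$, we set
\[
[f]_{w,t}^2=\int_{I\cap(-\infty,t)}\|f(\tau)\|_{wq_{t-\tau}}^2\dd\tau,\qquad \nn f_{w,t}=\|f(t)\|_w+[f]_{w,t}.
\]
The Banach space $\cE^r_w(I)$ consists of the $f$ with blocks in $C(I;\cH_w)$ and
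\[
\|f\|_{\cE^r_w}=\sup_{j\le0}\,\sup_{t\in I}\,2^{jr}\nn{f_j}_{w,t}<\infty .
\]
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec:pre} records elementary facts. Sections \ref{sec:now} and \ref{sec:w} contain the two energy estimates, and Section \ref{sec:besov} turns them into bounds in $\cE^{1/2}_w$. Section \ref{sec:decay}, on time decay, is needed only for Theorem \ref{thm2}. The theorems are proved in Section \ref{sec:main}. The collision estimates are proved in Section \ref{sec:app}, which uses only \eqref{coer} and Section \ref{sec:weights}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic properties of the weights}\label{sec:weights}
Since $m_s\le1$ and $\nu m_s\le(1+s)^{-1}$, we have
\begin{equation}\label{ms}
m_s\le(1+s)^{-\vartheta}\nu^{-\vartheta}\qquad(0\le\vartheta\le1).
\end{equation}
The norm $\|S\|_Z$ increases with $\varepsilon$, so we assume $\varepsilon\le1$. Taking $\vartheta=(1+\varepsilon)/2$ gives
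\begin{equation}\label{avg}
[f]_{w,t}\le\varepsilon^{-1/2}\sup_\tau\|f(\tau)\|_{w\nu^{-\varepsilon/2}},\qquad\text{and so}\qquad [S]_{w/\nu,t}\lesssim\|S\|_Z\quad\text{if }a\le\ell .
\end{equation}

We call a weight \emph{admissible} if it has the form $p=\jp v^dm_s$ with $d\in\R$ and $s\ge0$. Constants may depend on $d$, but never on $s$. Because $m_s(v)/m_s(z)\le\max\{1,\nu(z)/\nu(v)\}$, an admissible weight satisfies
\begin{equation}\label{temp}
\frac{p(v)}{p(z)}\le\max\Big\{\frac{\jp v}{\jp z},\frac{\jp z}{\jp v}\Big\}^{|d|+3},\qquad p(0)=\frac1{1+s}.
\end{equation}
In particular $p(v)/p(0)$ lies between $\jp v^{-|d|-3}$ and $\jp v^{|d|+3}$. Let $\mathcal R$ be an integral operator in $v$ with a Schwartz kernel, such as $\bP$, $\partial_v^\beta\bP$, $[\partial_v^\beta,\bP]$ or $[\bP,v]$. Then
\begin{equation}\label{rank}
|p\nu^{-1}\mathcal R\phi|_2\lesssim|p\phi|_2,\qquad\|\mathcal Rf\|_p\lesssim(1+s)^{-1}\|f\|_* .
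\end{equation}
Hence $\bP$ and $\Pp$ are bounded on $\cH_p$, uniformly in $s$.

\subsection{The norm $X_a$ and the linear equation}\label{sec:sol}
We have
\begin{equation}\label{X}
\|f\|_{X_a}\sim\sup_{j\le0}2^{j/2}\|f_j\|_w+\|\Pp f\|_w .
\end{equation}
Indeed, $\|f_j\|_w\lesssim\|f_j\|_*+\|\Pp f\|_w$ by \eqref{rank}, which gives one inequality. The other follows by summing a geometric series over $j$.

Consider the linear equation
\begin{equation}\label{lin}
\partial_tf+v\cdot\nabla_xf+\cL f=h,\qquad h=S+G,\qquad\bP G=0,
\end{equation}
with $S,G$ locally bounded in time with values in $\cH_w$. Free transport $f\mapsto f(x-tv,v)$ is a strongly continuous group on $\cH_w$, since it trades $v$-derivatives for $x$-derivatives, which carry a larger weight. By \eqref{Lbd} below, $\|\cL f\|_w\lesssim\|f\|_{w\nu}$, so $\cL$ is a bounded perturbation. The Cauchy problem for \eqref{lin} thus has a unique solution in $C([0,\infty);\cH_w)$, and
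\begin{equation}\label{wp}
\|f(t)\|_w\le Ce^{Ct}\Big(\|f(0)\|_w+\int_0^t\|h(\tau)\|_w\dd\tau\Big).
\end{equation}
The same holds with $L^2_{x,v}$ in place of $\cH_w$. The function $f(t,x+tv,v)$ is absolutely continuous in $t$ with values in $\cH_w$, which justifies the energy identities below.

By a \emph{solution} of \eqref{eq} or \eqref{lin} we mean a distributional solution that is locally bounded in time with values in $X_a$. For such $f$, Lemma \ref{lem:block} below shows that $\Gamma(f,f)$ is locally bounded in $\cH_w$. Since $\Delta_j$ commutes with the left side of \eqref{lin}, each block of a solution is a continuous $\cH_w$-valued solution of the kind just described.

\subsection{An inequality for time decay}
The next lemma is used only in Section \ref{sec:decay}.

\begin{lemma}\label{lem:time}
If $0\le\psi(\tau)\le A(1+t-\tau)^{-1}$ on $[0,t]$ and $\int_0^t\psi\dd\tau\le A$, then
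\[
\int_0^t\psi(\tau)(1+\tau)^{-1/2}\dd\tau\lesssim A(1+t)^{-1/2}.
\]
This applies, with $A=1$, to $\psi=(1+t-\tau)^{-2}$ and to $\psi=\sigma e^{-\sigma(t-\tau)}$ for $0<\sigma\le1$.
\end{lemma}

\begin{proof}
Use the pointwise bound on $[0,t/2]$ and the integral bound on $[t/2,t]$. For the last example, $\sigma e^{-\sigma s}\le\sigma/(1+\sigma s)\le1/(1+s)$.
\end{proof}

\section{$H^N_xL^2_v$ estimate without weight}\label{sec:now}
In this section we show that the block $f_j$ is damped at a rate of order $4^j$, up to a small multiple of a weighted norm.

\begin{lemma}\label{lem:hypo}
There is $c\in(0,1]$ such that the following holds. Let $f$ solve \eqref{lin} on $[0,\infty)$, let $0<\lambda\le1$, and put $\sigma=c\lambda4^j$. Then
\begin{equation}\label{hypo}
\|f_j(t)\|_*^2\lesssim e^{-\sigma t}\|f_j(0)\|_*^2+\int_0^t\sigma e^{-\sigma(t-\tau)}\Big\{\lambda\|f_j\|_w^2+\sigma^{-2}\|S_j\|_*^2+\sigma^{-1}\|G_j\|_w^2\Big\}\dd\tau,
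\end{equation}
with a constant independent of $\lambda$ and $j$.
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ and put $\phi=\hat f(t,\xi)$, $\rho=|\xi|^2/\jp\xi^2$ and $J=|\phi|_2|\hat S|_2+|\nu^{-1/2}\hat G|_2^2$. By \eqref{coer} and $\bP G=0$,
\begin{equation}\label{e1}
\frac{\mathrm d}{\mathrm dt}|\phi|_2^2+c_0|\Pp\phi|_\nu^2\le CJ .
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2_v$ onto the polynomials of degree at most three times $\mu^{1/2}$, and define
\[
M=i\jp\xi^{-2}\,\Pi\,(\xi\cdot\nabla_v)\,\Pi,\qquad B(\psi,\chi)=-2\re\langle M\psi,i(\xi\cdot v)\chi\rangle .
\]
The operator $M$ is self-adjoint. The range of $\Pi$ is a finite-dimensional space of Schwartz functions, so
\[
|\jp v^3M\psi|_2\lesssim|\xi|\jp\xi^{-2}|\psi|_\nu\le\sqrt\rho\,|\psi|_\nu,\qquad|B(\psi,\chi)|\lesssim\rho\,|\psi|_\nu|\chi|_\nu .
\]
If $\psi=\bP\psi$, then $\psi$ and $\xi\cdot\nabla_v\psi$ lie in the range of $\Pi$. In that case an integration by parts gives
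\[
B(\psi,\psi)=-\jp\xi^{-2}\int_{\R^3}(\xi\cdot v)\,\xi\cdot\nabla_v|\psi|^2\dd v=\rho\,|\psi|_2^2\ge\rho\,|\psi|_\nu^2 .
\]
Writing $\phi=\bP\phi+\Pp\phi$, we deduce $B(\phi,\phi)\ge\rho|\phi|_\nu^2-C\rho|\phi|_\nu|\Pp\phi|_\nu$. Also $|\cL\phi|_2\lesssim|\Pp\phi|_\nu$ by \eqref{Lbd}. Young's inequality now yields
\begin{equation}\label{e2}
\frac{\mathrm d}{\mathrm dt}\langle M\phi,\phi\rangle=B(\phi,\phi)+2\re\langle M\phi,\hat S+\hat G-\cL\phi\rangle\ge\frac\rho2|\phi|_\nu^2-C\big(|\Pp\phi|_\nu^2+J\big).
\end{equation}
For a small fixed $\kappa>0$, the functional $E=|\phi|_2^2-\kappa\langle M\phi,\phi\rangle$ is comparable to $|\phi|_2^2$, and \eqref{e1}, \eqref{e2} give
\[
E'+\tfrac\kappa2\rho|\phi|_\nu^2\le CJ .
\]
Insert the inequality $\nu\ge2\lambda-\lambda^2\nu^{-1}$, and apply Young's inequality to $|\phi|_2|\hat S|_2$. Since $\nu^{-1/2}\le w$, we get, for some $c_1>0$,
\[
E'+c_1\lambda\rho E\lesssim\lambda^2\rho\,|w\phi|_2^2+(\lambda\rho)^{-1}|\hat S|_2^2+|w\hat G|_2^2 .
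\]
On $A_j$ we have $\rho\sim4^j$. Solve this differential inequality, multiply by $\jp\xi^{2N}$ and integrate over $A_j$.
\end{proof}

\section{$H^N_{x,v}$ estimates with weight}\label{sec:w}
We first treat the equation in which $\cL$ is replaced by the operator $\Lambda=\cL+\bP$, which has no null space.

\begin{lemma}\label{lem:damped}
Let $f\in C([0,\infty);\cH_w)$ solve $\partial_tf+v\cdot\nabla_xf+\Lambda f=H$, with $H$ locally bounded in $\cH_w$. Then
\[
\nn f_{w,t}\lesssim\|f(0)\|_{wm_t}+[H]_{w/\nu,t}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and a real exponent $d\le a$. For $R\ge1$ and $0\le\tau\le t$ let
\[
p(\tau,v)=\frac{(R+|v|)^d}{1+R^{-1}(t-\tau)(R+|v|)^\gamma}.
\]
Then $|\nabla_v\log p|\le(|d|+3)/R$ and $\partial_\tau\log p\le\nu/R$. Multiply the equation by $p^2f$ and integrate in $(x,v)$. For large $R$ the weighted coercivity \eqref{wcoer} applies, and
\[
\frac12\frac{\mathrm d}{\mathrm d\tau}\|pf\|^2+(c_2-R^{-1})\|\nu^{1/2}pf\|^2\le\|\nu^{-1/2}pH\|\,\|\nu^{1/2}pf\| .
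\]
Fix such an $R$ with $R^{-1}\le c_2/2$. Then $p\sim\jp v^dm_{t-\tau}$, and integration in $\tau$ gives
\begin{equation}\label{zero}
\|\jp v^df(t)\|^2+\int_0^t\|\jp v^dq_{t-\tau}f\|^2\dd\tau\lesssim\|\jp v^dm_tf(0)\|^2+\int_0^t\|\jp v^d\nu^{-1}q_{t-\tau}H\|^2\dd\tau .
\end{equation}

For $|\alpha|+|\beta|\le N$, the derivative $\partial_x^\alpha\partial_v^\beta f$ solves the same equation with right side $\partial_x^\alpha\partial_v^\beta H-H_{\alpha\beta}$, where
\[
H_{\alpha\beta}=\sum_{l=1}^3\beta_l\,\partial_x^{\alpha+e_l}\partial_v^{\beta-e_l}f+[\partial_v^\beta,\Lambda]\partial_x^\alpha f .
\]
Apply \eqref{zero} to it with $\jp v^d=w\nu^{|\beta|}$. By \eqref{Lbd} and \eqref{rank},
\[
\|w\nu^{|\beta|-1}q_{t-\tau}H_{\alpha\beta}\|\lesssim\sum_{\substack{|\alpha'|+|\beta'|\le N\\|\beta'|<|\beta|}}\|w\nu^{|\beta'|}q_{t-\tau}\partial_x^{\alpha'}\partial_v^{\beta'}f\| .
\]
These terms appear on the left of \eqref{zero} for derivatives of lower order in $v$. Induction on $|\beta|$ completes the proof.
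\end{proof}

Returning to $\cL$ costs only the unweighted norm of Section \ref{sec:now}.

\begin{lemma}\label{lem:weighted}
Let $f$ solve \eqref{lin} on $[0,\infty)$. Then
\begin{align}
\nn{f_j}_{w,t}^2&\lesssim\|f_j(0)\|_{wm_t}^2+[h_j]_{w/\nu,t}^2+\int_0^t\frac{\|f_j(\tau)\|_*^2}{(1+t-\tau)^2}\dd\tau&&(j\le0),\label{full}\\
\|\Pp f_j(t)\|_w^2&\lesssim\|\Pp f_j(0)\|_{wm_t}^2+[h_j]_{w/\nu,t}^2+4^j\int_0^t\frac{\|f_j(\tau)\|_*^2}{(1+t-\tau)^2}\dd\tau&&(j<0).\label{micro}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:damped} applies to $f_j$ with $H=h_j+\bP f_j$, and to $\Pp f_j$ with $H=\Pp h_j+[\bP,v]\cdot\nabla_xf_j$. Now use \eqref{rank}, and $\|\nabla_xf_j\|_*\lesssim2^j\|f_j\|_*$ for $j<0$.
\end{proof}

\section{Besov estimates}\label{sec:besov}

\subsection{The linear problem}
We now combine the two energy estimates.

\begin{proposition}\label{prop:lin}
Let $-\gamma/2\le a\le\ell$, $\|S\|_Z<\infty$, and $G\in\cE^{-1/2}_{w/\nu}(I)$ with $\bP G=0$. If $I=[0,\infty)$ and $f(0)\in X_a$ is given, then \eqref{lin} has exactly one solution bounded in $X_a$, and
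\begin{equation}\label{linest}
\|f\|_{\cE^{1/2}_w}+\sup_{t\in I}\|f(t)\|_{X_a}\lesssim D:=\|f(0)\|_{X_a}+\|S\|_Z+\|G\|_{\cE^{-1/2}_{w/\nu}} .
\end{equation}
If $I=\R$, the same holds with no initial condition and without the term $\|f(0)\|_{X_a}$.
\end{proposition}

\begin{proof}
\emph{The half-line.} Solve for each block as in Section \ref{sec:sol}. Fix $t_1<\infty$ and put $Y_j=\sup_{t\le t_1}\nn{f_j}_{w,t}^2$, which is finite. Inserting \eqref{hypo} into \eqref{full} gives
\[
Y_j\le C\lambda Y_j+C_\lambda\sup_t\Big\{\|f_j(0)\|_w^2+[S_j]_{w/\nu,t}^2+2^{-4j}\|S_j(t)\|_*^2+2^{-2j}\nn{G_j}_{w/\nu,t}^2\Big\}.
\]
Each term in braces is $\lesssim2^{-j}D^2$, by \eqref{X}, \eqref{avg}, $\|S_j\|_*^2\lesssim2^{3j}\|S\|_Z^2$ and $\nn{G_j}_{w/\nu,t}^2\le2^jD^2$. Choose $\lambda$ with $C\lambda\le\frac12$ and let $t_1\to\infty$. This proves $\|f\|_{\cE^{1/2}_w}\lesssim D$.

Next, sum \eqref{micro} over $j<0$. The blocks are orthogonal, so
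\[
\sum_{j<0}\|\Pp f_j(t)\|_w^2\lesssim\|\Pp f(0)\|_w^2+[S]_{w/\nu,t}^2+\sum_{j<0}2^jD^2\lesssim D^2 .
\]
For the remaining block, $\|\Pp\Delta_0f\|_w\lesssim\|\Delta_0f\|_w\lesssim D$. By \eqref{X}, this proves \eqref{linest}.

\emph{The whole line.} For $t_0<0$ let $f^{t_0}$ be the solution on $[t_0,\infty)$ that vanishes at $t_0$. It satisfies \eqref{linest} uniformly in $t_0$. If $t_0'<t_0\le t$, then \eqref{hypo} with $S=G=0$, started at $t_0$, gives
\begin{equation}\label{cauchy}
\|f_j^{t_0}(t)-f_j^{t_0'}(t)\|_*^2\lesssim\big(e^{-c\lambda4^j(t-t_0)}+\lambda\big)2^{-j}D^2\qquad\text{for every }\lambda\in(0,1].
\end{equation}
Hence, as $t_0\to-\infty$, each block converges in $L^2_{x,v}$, locally uniformly in $t$. The limit solves \eqref{lin}. It satisfies \eqref{linest} by weak lower semicontinuity and Fatou's lemma, and its blocks are continuous in $\cH_w$ by Section \ref{sec:sol}.

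The difference of two solutions bounded in $X_a$ also obeys \eqref{cauchy}, for every $t_0$, with its bound in place of $D$. Letting $t_0\to-\infty$ and then $\lambda\to0$ shows that it vanishes.
\end{proof}

\subsection{The nonlinear term}
The next lemma is the usual product rule in Besov spaces (cf.\ \cite[Chapter 2]{BCD}), written for $\Gamma$. Put
\[
c_{jkn}=2^{\frac32\min\{j,k,n\}}\quad\text{if }\max\{k,n\}\ge j-1,\qquad c_{jkn}=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:block}
For every admissible weight $p$,
\begin{equation}\label{block}
\|\Delta_j\Gamma(f,g)\|_{p/\nu}\lesssim\sum_{k,n}c_{jkn}\big(\|f_k\|_p\|g_n\|_w+\|f_k\|_w\|g_n\|_p\big).
\end{equation}
Moreover, for $0<r<\frac32$,
\begin{equation}\label{sum}
\sum_{k,n}c_{jkn}\,2^{-k/2}\,2^{-rn}\lesssim2^{(1-r)j}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $\Gamma(f_k,g_n)$ is a constant times $\int\Gamma(\hat f_k(\eta),\hat g_n(\xi-\eta))\dd\eta$. By Lemma \ref{lem:bil}, its $|\cdot|_{\xi,p/\nu}$ norm is bounded by two integrals of the form
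\[
\int_{\R^3}\big(\jp\eta^{-2}+\jp{\xi-\eta}^{-2}\big)U(\eta)V(\xi-\eta)\dd\eta .
\]
Here $U,V\ge0$ are supported in $A_k,A_n$, and $\|U\|_{L^2}\|V\|_{L^2}$ is one of the two products in \eqref{block}. Such an integral vanishes on $A_j$ if $k,n\le j-2$. Otherwise its $L^2(A_j)$ norm is $\lesssim c_{jkn}\|U\|_{L^2}\|V\|_{L^2}$, for the following reasons. If the smallest index is $k<0$, use $L^1*L^2\subset L^2$ and $|A_k|\sim2^{3k}$; the case of $n<0$ is the same. If it is $j<0$, use $L^2*L^2\subset L^\infty$ and $|A_j|\sim2^{3j}$. If $j=k=n=0$, use $L^1*L^2\subset L^2$ and $\jp\cdot^{-2}\in L^2(\R^3)$.

In \eqref{sum}, the terms with $n\ge j-1$ contribute at most
\[
\sum_{n\ge j-1}2^{-rn}\sum_k2^{\frac32\min\{j,k\}-\frac k2}\lesssim2^{-rj}\,2^j .
\]
In the same way, those with $k\ge j-1$ contribute $\lesssim2^{-j/2}\,2^{(\frac32-r)j}$.
\end{proof}

\begin{proposition}\label{prop:non}
On any time interval, $\|\Gamma(f,g)\|_{\cE^{-1/2}_{w/\nu}}\lesssim\|f\|_{\cE^{1/2}_w}\|g\|_{\cE^{1/2}_w}$.
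\end{proposition}

\begin{proof}
Use \eqref{block} at time $t$ with $p=w$, and at time $\tau<t$ with $p=wq_{t-\tau}$. In the second case take the $L^2$ norm in $\tau$, bounding the factors $\|\cdot\|_w$ by their suprema. This gives
\[
\nn{\Delta_j\Gamma(f,g)}_{w/\nu,t}\lesssim\sum_{k,n}c_{jkn}\,\sup_\tau\nn{f_k}_{w,\tau}\,\sup_\tau\nn{g_n}_{w,\tau}.
\]
Now apply \eqref{sum} with $r=\frac12$. The series converges uniformly in $t$, so the blocks of $\Gamma(f,g)$ are continuous.
\end{proof}

\section{Time decay of differences}\label{sec:decay}
For the stability theorem we repeat the argument of Section \ref{sec:besov} with $r=1$ and the time weight $(1+t)^{1/4}$.

\begin{proposition}\label{prop:decay}
Let $f,\tilde f,g\in\cE^{1/2}_w([0,\infty))$. Suppose that $g$ solves \eqref{lin} with $S=0$ and $G=\Gamma(f,g)+\Gamma(g,\tilde f)$, where $\bP G=0$. If $\delta=\|f\|_{\cE^{1/2}_w}+\|\tilde f\|_{\cE^{1/2}_w}$ is small enough, then \eqref{decay} holds.
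\end{proposition}

\begin{proof}
We may assume that $D=\|g(0)\|_{X_{a-\gamma/4}}$ is finite. Fix $t_1<\infty$ and put
\[
K=\sup_{j\le0}\,\sup_{t\le t_1}\,2^j(1+t)^{1/4}\nn{g_j}_{w,t}<\infty .
\]
By \eqref{ms}, $q_s^2\le(1+s)^{-1}$. Lemma \ref{lem:time} therefore applies to $\psi(\tau)=\|f_k(\tau)\|_{wq_{t-\tau}}^2$ with $A=2^{-k}\delta^2$. For $t\le t_1$ we obtain
\[
\int_0^t\Big(\|f_k\|_{wq_{t-\tau}}^2\|g_n\|_w^2+\|f_k\|_w^2\|g_n\|_{wq_{t-\tau}}^2\Big)\dd\tau\lesssim2^{-k}\,4^{-n}\,\delta^2K^2(1+t)^{-1/2},
\]
and the same holds for $\tilde f$. Lemma \ref{lem:block} with $r=1$ then gives
\begin{equation}\label{Gdec}
\nn{G_j}_{w/\nu,t}\lesssim\delta K(1+t)^{-1/4}.
\end{equation}
In \eqref{hypo} we use \eqref{Gdec}, Lemma \ref{lem:time} and $e^{-\sigma t}\le\sigma^{-1/2}(1+t)^{-1/2}$. The result is
\[
4^j(1+t)^{1/2}\|g_j(t)\|_*^2\le C\lambda K^2+C_\lambda(D^2+\delta^2K^2).
\]
Insert this into \eqref{full}, using Lemma \ref{lem:time} again and the bound $wm_t\le(1+t)^{-1/4}w\nu^{-1/4}$ from \eqref{ms}. We find
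\[
K^2\le C\lambda K^2+C_\lambda(D^2+\delta^2K^2).
\]
Choose first $\lambda$ and then $\delta$ small. Then $K\lesssim D$, uniformly in $t_1$. Together with \eqref{micro}, this gives
\[
2^j\|g_j(t)\|_w+\|\Pp g_j(t)\|_w\lesssim D(1+t)^{-1/4}\qquad(j\le0).
\]
On a block with $j<0$ each $x$-derivative contributes a factor $2^j$. Summing over $j$ yields \eqref{decay}.
\end{proof}

\section{Existence and stability of the periodic solution}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $f\in\cE^{1/2}_w(\R)$ let $\Phi(f)$ be the solution of \eqref{lin} on $\R$ with $G=\Gamma(f,f)$. By Propositions \ref{prop:lin} and \ref{prop:non},
\begin{align}
\|\Phi(f)\|_{\cE^{1/2}_w}+\sup_t\|\Phi(f)(t)\|_{X_a}&\le C_1\big(\|S\|_Z+\|f\|_{\cE^{1/2}_w}^2\big),\label{c1}\\
\|\Phi(f)-\Phi(\tilde f)\|_{\cE^{1/2}_w}&\le C_1\big(\|f\|_{\cE^{1/2}_w}+\|\tilde f\|_{\cE^{1/2}_w}\big)\|f-\tilde f\|_{\cE^{1/2}_w}.\label{c2}
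\end{align}
Take $a=\ell$ and $8C_1^2\epsilon_0\le1$. Then $\Phi$ is a contraction of the closed ball of radius $2C_1\|S\|_Z$. Its fixed point $f^{per}$ solves \eqref{eq}, and \eqref{c1} gives $\sup_t\|f^{per}(t)\|_{X_\ell}\le2C_1\|S\|_Z$.

For uniqueness take $a=-\gamma/2$. Then $w\nu^{-1/2}\le\jp v^\ell$, so \eqref{X} and the first bound in \eqref{avg}, with $\varepsilon=1$, show that $\|f\|_{\cE^{1/2}_w}\lesssim\sup_t\|f(t)\|_{X_\ell}$. Two solutions on $\R$ with $\sup_t\|f(t)\|_{X_\ell}\le\delta_0$ are thus fixed points of $\Phi$ of norm $O(\delta_0)$. For small $\delta_0$ they coincide, by \eqref{c2}.

Finally, decrease $\epsilon_0$ so that $f^{per}$ obeys the bound $\delta_0$. Since $S$ is $T$-periodic, $f^{per}(\cdot+T)$ is a solution with the same bound. Hence $f^{per}(\cdot+T)=f^{per}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The perturbation $g$ must solve \eqref{lin} with $S=0$ and
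\[
G=\Gamma(f^{per}+g,f^{per}+g)-\Gamma(f^{per},f^{per})=\Gamma(f^{per}+g,g)+\Gamma(g,f^{per}),
\]
and this $G$ satisfies $\bP G=0$. Take $a=\ell$. For $g\in\cE^{1/2}_w([0,\infty))$ let $\Psi(g)$ solve this linear equation with the prescribed initial value. By Propositions \ref{prop:lin} and \ref{prop:non}, $\|\Psi(0)\|_{\cE^{1/2}_w}\le C_2\|g(0)\|_{X_\ell}$, and $\Psi$ has Lipschitz constant $O(\epsilon_0)$ on the ball of radius $2C_2\|g(0)\|_{X_\ell}$. So $\Psi$ has a fixed point in that ball, and \eqref{linest} gives its bound in $X_\ell$. The norms $\cE^{1/2}_w$ increase with $a$, and $\ell+\frac\gamma4\ge-\frac\gamma2$. Thus Proposition \ref{prop:decay} gives \eqref{decay} for both stated values of $a$.

If $g$ and $\tilde g$ are locally bounded solutions with the same initial value, put $y(t)=\sup_j2^{j/2}\|g_j(t)-\tilde g_j(t)\|_w$. By \eqref{wp} and Lemma \ref{lem:block}, $y(t)\le C\int_0^ty\dd\tau$ on each bounded interval. Hence $y=0$.
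\end{proof}

\begin{remark}\label{rem:sharp}
Estimate \eqref{decay} fails if $a=\ell$ and the norm on the right is replaced by $\|g(0)\|_{X_\ell}$. Let $S=0$, $w=\jp v^\ell$ and $0\ne\varphi\in C_c^\infty(\R^6)$. The functions $\varphi^z=\jp z^{-\ell}\varphi(x,v-z)$, $z\in\R^3$, are bounded in $X_\ell$. Apply the supposed estimate to $g(0)=\delta\varphi^z$, divide by $\delta$ and let $\delta\to0$. By Propositions \ref{prop:lin} and \ref{prop:non}, the solution $g^z$ of \eqref{lin} with $h=0$ and initial value $\varphi^z$ would satisfy $\|w\nabla_x\Pp g^z(t)\|\lesssim(1+t)^{-1/4}$, uniformly in $z$.

Let $\chi^z(t)=\varphi^z(x-tv,v)$. As $|z|\to\infty$, we have $\|\cL\chi^z\|_w+\|\bP\chi^z\|_w\lesssim\|\chi^z\|_{w\nu}\to0$, locally uniformly in $t$. By \eqref{wp}, $\|\Pp g^z(t)-\chi^z(t)\|_w\to0$. Thus $\|w\nabla_x\Pp g^z(t)\|\to\|\nabla_x\varphi\|>0$ for each fixed $t$, which is a contradiction when $t$ is large.
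\end{remark}

\section{Appendix}\label{sec:app}
We derive all the collision estimates from one bound on a positive operator. Let $(y,z)$ run over the four pairs $(u,v)$, $(v,u)$, $(u',v')$, $(v',u')$. For fixed $\omega$, each map $(u,v)\mapsto(y,z)$ is an orthogonal transformation of $\R^6$, with $y+z=u+v$ and $|y-z|=|u-v|$. Define
\[
\cT(\phi,\psi)(v)=\sum_{(y,z)}\int_{\R^3\times\mathbb S^2}|u-v|^\gamma\mu^{1/4}(u)\,|\phi(y)|\,|\psi(z)|\dd\omega\dd u=\cT(\psi,\phi)(v).
\]
In \eqref{Gamma} take $u-v$ as the integration variable. A derivative in $v$ then falls only on $\mu^{1/2}$ and on the two arguments. Since $\mathbf b$ is bounded and $|\partial_v^\beta\mu^{1/2}|\lesssim\mu^{1/4}$, Leibniz's rule gives the pointwise bounds
\begin{gather}
|\partial_v^\beta\Gamma(\phi,\psi)|\lesssim\sum_{\beta'+\beta''\le\beta}\cT(\partial_v^{\beta'}\phi,\partial_v^{\beta''}\psi),\label{leib1}\\
|\cL\phi|\lesssim\cT(\mu^{1/4},\phi),\qquad|[\partial_v^\beta,\cL]\phi|\lesssim\sum_{\beta'<\beta}\cT(\mu^{1/4},\partial_v^{\beta'}\phi).\label{leib2}
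\end{gather}
The first lemma uses the Cauchy--Schwarz inequality and the pre-post collisional change of variables, as in \cite{G03}. What matters here is that its constants do not depend on $s$.

\begin{lemma}\label{lem:T}
For admissible $p$ and $d_1,d_2\ge0$,
\begin{equation}\label{T}
|p\nu^{d_1+d_2-1}\cT(\phi,\psi)|_2\lesssim|p\nu^{d_1}\phi|_2|\nu^{d_2}\psi|_2+|\nu^{d_1}\phi|_2|p\nu^{d_2}\psi|_2+p(0)\,|\mu^{\frac1{32}}\phi|_{L^\infty_v}|\mu^{\frac1{32}}\psi|_2 .
\end{equation}
Consequently,
\begin{equation}\label{Tmu}
|p\nu^{-1}\cT(\mu^{1/4},\psi)|_2\lesssim|p\psi|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma>-3$, we have $\int|u-v|^\gamma\mu^{1/4}(u)\dd u\lesssim\nu(v)$. By the Cauchy--Schwarz inequality, the square of the left side of \eqref{T} is at most
\[
C\sum_{(y,z)}\iiint W\,|\phi(y)|^2|\psi(z)|^2\dd\omega\dd u\dd v,\qquad W=p(v)^2\,\nu(v)^{2d_1+2d_2-1}\,|u-v|^\gamma\mu^{1/4}(u).
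\]
Suppose $|u-v|\ge1$. Then $|u-v|^\gamma\lesssim\nu(v)\jp u^3$. Conservation of energy gives
\[
2^{-1/2}\jp v\le\max\{\jp y,\jp z\}\le\jp u\jp v .
\]
Hence $\nu(v)\le\jp u^3\min\{\nu(y),\nu(z)\}$ and, by \eqref{temp}, $p(v)\lesssim\jp u^{C}(p(y)+p(z))$. The Gaussian absorbs all powers of $\jp u$, so
\[
W\lesssim\big(p(y)^2+p(z)^2\big)\,\nu(y)^{2d_1}\nu(z)^{2d_2}.
\]
Suppose $|u-v|<1$. Then $v,y,z$ lie within distance $1$ of $u$, and \eqref{temp} gives
\[
W\lesssim p(0)^2\,\mathbf 1_{\{|y-z|<1\}}|y-z|^\gamma\,\mu^{\frac1{16}}(y)\,\mu^{\frac1{16}}(z).
\]
Change variables from $(u,v)$ to $(y,z)$. Since $|\cdot|^\gamma$ is integrable on the unit ball, \eqref{T} follows.

For \eqref{Tmu}, choose $d_2$ so large that $p(0)\nu^{d_2}\le p$. Apply \eqref{T} with $d_1=0$ and the weight $p\nu^{-d_2}$. Its right side is $\lesssim p(0)|\nu^{d_2}\psi|_2+|p\psi|_2\lesssim|p\psi|_2$.
\end{proof}

The second lemma concerns the linearized operator.

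\begin{lemma}\label{lem:L}
For admissible $p$,
\begin{equation}\label{Lbd}
|p\nu^{-1}\cL\phi|_2\lesssim|p\phi|_2,\qquad|p\nu^{-1}[\partial_v^\beta,\cL]\phi|_2\lesssim\sum_{\beta'<\beta}|p\,\partial_v^{\beta'}\phi|_2 .
\end{equation}
Moreover, there are $\kappa,c_2>0$ such that, for every weight $p>0$ whose logarithm is $\kappa$-Lipschitz, the operator $\Lambda=\cL+\bP$ satisfies
\begin{equation}\label{wcoer}
\re\langle p\Lambda\phi,p\phi\rangle\ge c_2|p\phi|_\nu^2\qquad\text{whenever }p\phi\in L^2_v .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{Lbd} follows from \eqref{leib2} and \eqref{Tmu}. For \eqref{wcoer}, put $\psi=p\phi$. By \eqref{coer} there is $c_2>0$ with $\langle\Lambda\psi,\psi\rangle\ge2c_2|\psi|_\nu^2$. It remains to compare $p\Lambda p^{-1}$ with $\Lambda$.

The function $\cL\psi$ is a signed sum, over the four pairs $(y,z)$, of the integrals
\[
\int|u-v|^\gamma\,\mathbf b\,\mu^{1/2}(u)\mu^{1/2}(y)\,\psi(z)\dd\omega\dd u .
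\]
Conjugation by $p$ inserts the factor $p(v)/p(z)$. For $\kappa\le1$,
\[
|p(v)/p(z)-1|\le e^{\kappa|v-z|}-1\le\kappa\,e^{|v-z|}.
\]
Since $v-z=y-u$, the two Gaussians absorb $e^{|v-z|}$. The kernel of $\bP$ is a polynomial times $\mu^{1/2}(v)\mu^{1/2}(z)$, so it absorbs this factor too. Therefore
\[
|(p\Lambda p^{-1}-\Lambda)\psi|\lesssim\kappa\,\cT(\mu^{1/4},\psi)+\kappa\,\mu^{1/4}\int_{\R^3}\mu^{1/4}(z)|\psi(z)|\dd z .
\]
By \eqref{Tmu} with the weight $\nu^{1/2}$, we get $|\langle(p\Lambda p^{-1}-\Lambda)\psi,\psi\rangle|\le C\kappa|\psi|_\nu^2$. Choose $\kappa$ with $C\kappa\le c_2$.
\end{proof}

The last lemma distributes the derivatives in the nonlinear term. It is the only place where $N\ge4$ is needed.

\begin{lemma}\label{lem:bil}
For admissible $p$ and $\eta,\zeta\in\R^3$,
\[
|\Gamma(\phi,\psi)|_{\eta+\zeta,p/\nu}\lesssim\big(\jp\eta^{-2}+\jp\zeta^{-2}\big)\big(|\phi|_{\eta,p}|\psi|_{\zeta,w}+|\phi|_{\eta,w}|\psi|_{\zeta,p}\big).
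\]
\end{lemma}

\begin{proof}
We use only \eqref{leib1}, and $\cT$ is symmetric, so we may assume $|\eta|\le|\zeta|$. Fix $|\beta|\le N$. Apply \eqref{T} to each term of \eqref{leib1} with $d_1=|\beta'|$ and $d_2=|\beta''|$, noting that $\nu^{|\beta|}\le\nu^{d_1+d_2}$. Put the $L^\infty_v$ norm on $\partial_v^{\beta'}\phi$ if $|\beta'|\le2$, and on $\partial_v^{\beta''}\psi$ otherwise. Then use $H^2_v\subset L^\infty_v$ and \eqref{temp}. This bounds $|p\nu^{|\beta|-1}\partial_v^\beta\Gamma(\phi,\psi)|_2$ by finitely many terms
\[
|p\nu^{n_1}\nabla_v^{n_1}\phi|_2\,|\nu^{n_2}\nabla_v^{n_2}\psi|_2+|\nu^{n_1}\nabla_v^{n_1}\phi|_2\,|p\nu^{n_2}\nabla_v^{n_2}\psi|_2
\]
with $n_1\le N$, $n_2\le|\beta|$ and $n_1+n_2\le|\beta|+2$. For such indices,
\[
\jp{\eta+\zeta}^{N-|\beta|}\lesssim\jp\zeta^{N-n_2}\jp\eta^{n_2-|\beta|}\le\jp\zeta^{N-n_2}\jp\eta^{2-n_1}\le\jp\eta^{-2}\,\jp\eta^{N-n_1}\jp\zeta^{N-n_2}.
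\]
Since $w\ge1$, the lemma follows.
\end{proof}

\end{document}
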